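\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{exm}{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Kb}{\overline K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bp}{\mathbf p}
\newcommand{\ep}{\epsilon}

\title[Local points at sparse sets of places]{Local points of subvarieties of almost isotrivial semi-abelian varieties at sparse sets of places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any $d$-dimensional subvariety of an almost isotrivial semi-abelian variety over a global function field, and let $P$ vary in a finitely generated group of global points. Suppose that $P$ reduces into $X$ at a proportion $\rho$ of the places of one norm $q^n$, where $\rho$ may be as small as a fixed negative power of $q^n$. We show that $P$ is then congruent to a global division point on $X$, up to torsion of order $O(\rho^{-d-1})$, at all places of that norm in one Frobenius class. The exponent $d+1$ is optimal. We also extend Sun's local-global equality to sets of places of density zero and, up to purely inseparable points, from completions to residue fields.
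\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $K$ be a function field in one variable with constant field $\F_q$ of characteristic $p$. Inside an algebraic closure $\Kb$, write $k=\overline{\F}_p$, and let $K^{\mathrm{perf}}$ be the perfect closure of $K$. A place $v$ of $K$ has completion $K_v$, valuation ring $O_v$ and residue field $\F_v$. Throughout, $A$ is a semi-abelian variety over $K$ which is \emph{almost isotrivial}, meaning that there is a $\Kb$-isogeny from $A$ to a semi-abelian variety $A_0$ defined over $k$. We fix a closed $K$-subvariety $X\subset A$ of dimension $d$, possibly reducible, and a finitely generated subgroup $H\subset A(K)$. For a set $\Omega$ of places, $\overline H$ is the closure of $H$ in $\prod_{v\in\Omega}A(K_v)$.

Sun \cite[Theorem 1]{Sun} proved that
\begin{equation}\label{maineq}
\prod_{v\in\Omega}X(K_v)\cap\overline H=X(K)\cap H
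\end{equation}
when $\Omega$ is cofinite and $X$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] No translate of the image of $X$ in $A_0$ contains a positive-dimensional closed subvariety defined over $k$.
\end{itemize}
For an abelian variety and its Mordell--Weil group, results of this kind are due to Poonen and Voloch \cite{PV} and Creutz \cite{Cr} in the absence of isotrivial quotients, and to Creutz and Voloch \cite{CV2} for non-isotrivial curves. These theorems use the full completions at all, or all but finitely many, places. The version with residue fields, known as the Mordell--Weil sieve, was settled in \cite{CV1} for constant curves of genus larger than that of $K$.

Here we ask how much of the local information is needed. Our main result uses only residue fields, only places of a single degree, and only a polynomially small proportion of those. It puts no condition on $X$.

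In Subsection \ref{data} we attach to $(A,H)$, independently of $X$, a finite set $S$ of places, a finite normal extension $L/K$, and a subgroup $\Gamma\subset A(\Kb)$ of finite rank containing $H$. If $A$ is the product of a split torus and an abelian variety over $\F_q$, then $L=K$ and $\Gamma$ is the division group of $A(kO_S)$, where $O_S$ is the ring of $S$-integers. Put
$$
\delta=\frac1{d^2+3d+4}.
$$

\begin{thm}\label{main}
There is a constant $C=C(A,X,H)$ with the following property. Let $P\in H$, $n\geq1$ and $Cq^{-\delta n}\leq\rho\leq1$. Suppose that $P$ reduces into $X$ at every member of a set $\Omega$ of at least $\rho q^n/n$ places of degree $n$ outside $S$. Then there are a point $z\in X(\Kb)\cap\Gamma$, a place $w$ of $\Kb$ above $\Omega$, and a positive integer
$$
m\leq C\rho^{-(d+1)}
$$
such that
\begin{itemize}
\item[(a)] $z\equiv P\pmod w$;
\item[(b)] $mz\equiv mP\pmod{w'}$ for every place $w'$ of $\Kb$ which lies above a place of degree $n$ outside $S$ and has the same Frobenius element in $\Aut(L/K)$ as $w$.
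\end{itemize}
\end{thm}

Thus, uniformly in $P$, there are only $O(q^{(1-\delta)n}/n)$ places of degree $n$ at which $P$ reduces into $X$ without being congruent to a point of $X(\Kb)\cap\Gamma$. For curves the exponent $1-\delta$ is $7/8$, whatever the genus and the rank of $H$. When $X$ and $A$ are constant, (a) is automatic and the content lies in (b).

The closest earlier result concerns $K=\F_q(t)$, $H=\langle t\rangle^{d+1}$ and a constant hyperplane in $\Gm^{d+1}$, where one is counting the roots of a sparse polynomial. Kelley \cite{Kel}, refining Canetti et al.\ \cite{CFK}, showed that a proportion $\rho$ of roots then forces a whole coset of roots, of index at most $(2/\rho)^{d+1}$. His result has no restriction on $\rho$. Its proof uses the substitutions $t\mapsto t^e$, which do not preserve a general $H$.

Example \ref{sharp} shows that the exponent $d+1$ in Theorem \ref{main} cannot be lowered, and that $\delta$ cannot be raised above $1/(d+2)$. We do not know the best value of $\delta$, and we prove nothing when $A$ is not almost isotrivial.

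By a \emph{Chebotarev set} we mean the set of unramified places with a prescribed Frobenius class in some finite Galois extension of $K$. For $v\notin S$, the set $X(\F_v)$ refers to the Zariski closure of $X$ in the model of $A$ over $O_S$.

\begin{thm}\label{lg}
Assume $(*)$.
\begin{itemize}
\item[(i)] If $\Omega$ meets every Chebotarev set in an infinite set, then \eqref{maineq} holds.
\item[(ii)] Suppose that $\Omega\cap S=\emptyset$ and that, for every Chebotarev set $\Sigma$, there are infinitely many $n$ for which $\Omega\cap\Sigma$ contains at least $q^{(1-\delta)n}$ places of degree $n$. Let $\widetilde H$ be the closure of $H$ in $\prod_{v\in\Omega}A(\F_v)$. Then, identifying points with their reductions,
\begin{equation}\label{sieve}
\prod_{v\in\Omega}X(\F_v)\cap\widetilde H\subset\{z\in X(K^{\mathrm{perf}}):p^jz\in H\text{ for some }j\geq0\},
\end{equation}
and the right side is finite. Equality holds if $A(\Kb)$ has no point of order $p$.
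\end{itemize}
\end{thm}

There are only countably many Chebotarev sets, so both hypotheses are met by sets of density zero. Example \ref{insep} shows that the inseparable points in \eqref{sieve} do occur. We record two consequences.

\begin{cor}\label{bounded}
There is an integer $s$, depending on $(A,H)$ but not on $X$, such that the following holds for a proportion of the $s$-tuples of places of degree $n$ which tends to $1$ as $n\to\infty$. Every $P\in H$ which reduces into $X$ at all $s$ places is congruent, above one of them, to a point of $X(\Kb)\cap\Gamma$.
\end{cor}

\begin{cor}\label{curves}
Let $X$ be a non-isotrivial smooth projective curve of genus at least $2$, embedded over $K$ in its Jacobian $A$, and assume that $A$ is almost isotrivial. Let $H=A(K)$, and let $\Omega$ be as in Theorem \ref{lg}(ii), with $1-\delta=7/8$. Then only finitely many elements survive the Mordell--Weil sieve over $\Omega$, and they all come from $X(K^{\mathrm{perf}})$. If $X$ is supersingular, the sieve yields exactly $X(K^{\mathrm{perf}})$.
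\end{cor}

Theorem \ref{main} is proved in Section \ref{count}, and the other statements in Section \ref{local}. Both sections rest on Proposition \ref{zero}, whose proof occupies Section \ref{pfkey}. The counting uses Stepanov's method \cite{Bom}; see also the gcd estimates of Corvaja and Zannier \cite{CZ}. We express it as a comparison of Hilbert functions, in the spirit of Nie and Wang \cite{NW}. The chain of ideals and the use of addition laws are borrowed from zero estimates on algebraic groups \cite{Ph}. Descending a subvariety by differentiating its equations goes back to Abramovich and Voloch \cite{AV}, and is also the method of \cite{Sun}.

\section{Preliminaries}\label{pre}
\subsection{}\label{data}
By \cite[Lemma 4]{Sun}, there is a $\Kb$-isogeny $f:G\to A$, where $G=\Gm^r\times G_1$ and $G_1$ is an abelian variety over $k$. Choose a finitely generated group $H_0\subset G(\Kb)$ with $f(H_0)=H$, and a finite normal extension $L/K$ such that $f$ and the points of $H_0$ are defined over $E=Lk$. For a nonempty finite set $S$ of places, let $O$ be the integral closure of $O_S$ in $E$, and put
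$$
U=\Spec O,\qquad M=G(O).
$$
Thus $U$ is a smooth affine curve over $k$, and $M$ is the group of morphisms $U\to G$. We take $S$ so large that the following hold.
\begin{itemize}
\item $A$ extends to a semi-abelian scheme over $O_S$, and $f$ extends to a finite flat surjective homomorphism over $U$.
\item $H_0\subset M$, and the inertia groups of $L/K$ outside $S$ are trivial.
\item Some $t\in O$ defines an \'etale map $U\to\mathbb A^1$.
\end{itemize}
The group $G(k)$ is torsion, and $M/G(k)$ is free of finite rank. Hence the division group $\Gamma_0$ of $M$ in $G(\Kb)$ has finite rank. Its points are integral outside $S$. We set $\Gamma=f(\Gamma_0)$.

A place $w$ of $\Kb$ above $v\notin S$ has residue field $k$ and a centre $x\in U(k)$, and any $h\in M$ reduces to $h(x)$. Let $\cX\subset U\times G$ be the inverse image under $f$ of the Zariski closure of $X$. It has dimension $d+1$, and $f(h)$ reduces into $X$ at $v$ if and only if $(x,h(x))\in\cX$. For a variety $Y$ over $U$, we write $Y_{\Kb}$ for the geometric generic fibre and identify it with its set of $\Kb$-points.

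Suppose that $v$ has degree $n$, and put $Q=q^n$. There is a unique $\sigma\in\Aut(E/K)$ with $\sigma(a)\equiv a^Q\pmod w$ for all $a\in O$. It is determined by $n$ and by $\sigma|_L$, which is the Frobenius element of $w$. The map $a\mapsto\sigma^{-1}(a)^Q$ defines a $k$-morphism $\phi:U\to U$ which fixes $x$ and satisfies $\phi^*O=O^Q$. We call any $k$-morphism with the latter property, for a power $Q>1$ of $p$, a \emph{Frobenius map of degree $Q$}.

The constants $c_i$, and those implied by $\ll$, depend only on the data fixed above and the coordinates chosen below.

Let $u_1,\dots,u_r$ be the coordinates of $\Gm^r$, and let $\mathcal L$ be a symmetric very ample line bundle on $G_1$. For $h\in M$ with abelian component $h_1$, put $\deg h=\sum_j\deg(u_j\circ h)+\deg h_1^*\mathcal L$, the degrees being taken on the smooth completion of $U$.

\begin{lemma}\label{reduce}
Let $\phi$ be a Frobenius map of degree $Q$. Every $h\in M$ agrees on the fixed points of $\phi$ with an element of $M$ of degree $\ll Q$.
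\end{lemma}
\begin{proof}
On the lattice $M/G(k)$, the degree is the sum of a norm on the toric part and a positive definite quadratic form on the abelian part. Extend it to the associated real vector space. As $\phi^*$ multiplies degrees by $Q$, the operator $\phi^*-1$ is invertible on this space. Write the class of $h$ as $(\phi^*-1)\xi$, and choose $h'\in M$ with $\deg(\xi-h')\ll1$. Then $h-(\phi^*-1)h'$ has degree at most $2(Q+1)\deg(\xi-h')$, and $(\phi^*-1)h'$ vanishes at the fixed points.
\end{proof}

\subsection{}\label{hilb}
We can cover $G$ by finitely many affine charts $G^0=\Gm^r\times G_1^0$, where $G_1^0$ is the complement of a divisor in $|\mathcal L|$ not passing through $0$. Fix such a chart, and consider
$$
V=U\times U\times G^0,\qquad\text{with points }\bp=(x,y,g).
$$
On each copy of $U$ we use as coordinates a finite set of generators of $O$ which includes $t$. On $G^0$ we use the $u_j^{\pm1}$ and the affine coordinates given by $\mathcal L$. Let $R$ be the polynomial ring over $k$ in these variables, $N$ in number.

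For a positive integer $\omega$, give the $x$-variables weight $1$ and all the others weight $\omega$. Let $R_\omega(D)$ be the space of polynomials of weight at most $D$. For an ideal $I\subset R$, put
$$
\cH_\omega(I,D)=\dim_kR_\omega(D)/(I\cap R_\omega(D)).
$$
For a subset $W\subset V$, we define $\cH_\omega(W,D)$ using the vanishing ideal of $W$.

\begin{lemma}\label{HF}
Let $D,e,j$ be positive integers.
\begin{itemize}
\item[(i)] $\cH_\omega(I,jD)\leq j^N\cH_\omega(I,D)$.
\item[(ii)] If an ideal $J\supset I$ contains some $F\in R_\omega(e)$ which is not a zero divisor modulo $I$, then $\cH_\omega(J,D)\leq2^N(e/D)\cH_\omega(I,D)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a monomial order refining the weight. Then $\cH_\omega(I,D)$ counts the monomials of weight at most $D$ outside the initial ideal of $I$. The monomials outside that ideal are closed under taking divisors. Dividing all exponents by $j$ and rounding down is at most $j^N$-to-one, which proves (i).

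For (ii), let $\Phi_i\in R_\omega(D)$ be linearly independent modulo $J$. The products $F^l\Phi_i$, $0\leq l\leq D/e$, are independent modulo $I$: in a relation, cancel the lowest power of $F$ and reduce modulo $J$. They lie in $R_\omega(2D)$, so (i) applies.
\end{proof}

\subsection{}\label{arcs}
In $(G^0)^3$, the closed set where $g_1-g_2+g_3\notin G^0$ is disjoint from $\{g_2=g_3\}$. Choose a regular function $\nu(g_1,g_2,g_3)$ which is $0$ on the first set and $1$ on the second. After replacing $\nu$ by a power, its product with each coordinate of $g_1-g_2+g_3$ is regular on $(G^0)^3$. Fix polynomials representing $\nu$ and these products. If $\Phi\in R$ has degree at most $B$ in the $g$-variables, we obtain a polynomial representing
\begin{equation}\label{add}
\nu(g_1,g_2,g_3)^B\,\Phi(x,y,g_1-g_2+g_3).
\end{equation}
It depends linearly on $\Phi$ and has degree $\ll B$ in each $g_i$.

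For $x\in U(k)$, let $x_\ep\in U(k[[\ep]])$ be the unique lift of $x$ with $t(x_\ep)=t(x)+\ep$. Given $h\in M$, the \emph{arc} through $\bp=(x,y,g)\in V$ is
$$
\bp_\ep=\bigl(x_\ep,\ y,\ g+h(x_\ep)-h(x)\bigr)\in V(k[[\ep]]).
$$
We write $\ord$ for the order of vanishing in $\ep$.

\begin{lemma}\label{deriv}
There is a positive integer $c_0$ with the following property. For all $h\in M$ and all positive integers $\omega,B$, there are linear maps
$$
\partial_i:R_\omega(\omega B)\to R_\omega\bigl(c_0(\omega B+i)\bigr),\qquad i\geq0,
$$
such that, for $\bp\in V$, we have $\ord\Phi(\bp_\ep)\geq T$ if and only if $\partial_i\Phi(\bp)=0$ for all $i<T$.
\end{lemma}
\begin{proof}
The coordinates of $x_\ep$ and of $h(x_\ep)-h(x)$, viewed as functions of $x$, belong to $O[[\ep]]$. By the implicit function theorem, these series have positive radius of convergence over the completion of $E$ at each point at infinity of $U$. Let $\mathcal R$ be the set of series $\sum a_i\ep^i\in O[[\ep]]$ in which all poles of $a_i$ have order at most $ci$. It is a local $k$-algebra. For large $c$, it contains $a(x_\ep)-a(x)$ for each coordinate $a$ of $U$. It also contains the coordinates of $h(x_\ep)-h(x)$ for $h$ in a finite set generating $M/G(k)$.

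The map $h\mapsto h(x_\ep)-h(x)$ is a homomorphism which kills $G(k)$. So all its values come from the group $G(\mathcal R)$, and hence from $G^0(\mathcal R)$, because they reduce to $0$. Consequently, for $i\geq1$, the coefficient of $\ep^i$ in any of our series is a polynomial of degree $\ll i$ in the $x$-variables, uniformly in $h$.

In \eqref{add}, replace $x$ by $x_\ep$ and $(g_1,g_2,g_3)$ by $(g,0,h(x_\ep)-h(x))$, and let $\partial_i\Phi$ be the coefficient of $\ep^i$. Its weight is $\ll\omega B+i$. The factor $\nu^B$ has constant term $1$, so it does not affect the order of vanishing.
\end{proof}

\section{The Counting Step}\label{count}
In this section we prove Theorem \ref{main}.

\subsection{Varieties which follow the arcs}
The next proposition says that a variety which follows the arcs to high order is a translate of a constant variety. Its proof is deferred to Subsection \ref{pfzero}. For $W\subset V$, we denote by $\overline W$ the closure in $U\times U\times G$, viewed over $U$ through $x$. The group $G$ acts on $U\times G$ through the second factor.

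\begin{prop}\label{zero}
There is a constant $c_1$ with the following property. Let $h\in M$, let $\omega,B,T$ be positive integers, and put $D=\omega B$. Let $I\subset R$ be an ideal which contains the ideal of $V$ and is generated by elements of $R_\omega(D)$. Let $W$ be an irreducible component of its zero set on which neither $x$ nor $y$ is constant. Assume that $T>c_1\cH_\omega(I,D)/B$ and that
\begin{equation}\label{contact}
\ord\Phi(\bp_\ep)\geq T\qquad\text{for all }\Phi\in I,\ \bp\in W.
\end{equation}
Then there are a closed set $W_*\subset U\times G$ defined over $k$, a point $a\in G(\Kb)$ and a positive integer $m\leq T/D$ such that $ma\in M$ and $\overline W_{\Kb}=W_*+a$.
\end{prop}

\subsection{Stepanov's method}
Let $\phi$ be a Frobenius map of degree $Q$, and let $h\in M$ satisfy the degree bound of Lemma \ref{reduce}. Put
$$
\gamma(x)=(x,\phi(x),h(x)),\qquad\cG=\gamma(U)\cap V.
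$$
Since $\phi(x_\ep)\equiv\phi(x)\pmod{\ep^Q}$, we have
\begin{equation}\label{tangent}
\gamma(x)_\ep\equiv\gamma(x_\ep)\pmod{\ep^Q}\qquad\text{whenever }\gamma(x)\in V.
\end{equation}

\begin{lemma}\label{step}
There is a constant $c_2\geq1$ with the following property. Let $0<\rho\leq1$, and let $Z\subset h^{-1}(G^0)$ have at least $\rho Q$ points. If $\omega,B$ are positive integers with $\omega\geq c_2/\rho$ and $\omega B\leq Q$, then
$$
\cH_\omega(\cG,\omega B)\ll\rho^{-1}B\,\cH_\omega(\gamma(Z),\omega B).
$$
\end{lemma}
\begin{proof}
For $\Phi\in R_\omega(\omega B)$, the rational function $\Phi\circ\gamma$ has degree $\ll\omega B+BQ$, hence less than $c_2BQ$ for a suitable $c_2$. Put $T=\lceil c_2B/\rho\rceil$, so that $T\leq\omega B\leq Q$. Suppose that $\partial_i\Phi$ vanishes on $\gamma(Z)$ for all $i<T$. By \eqref{tangent}, the function $\Phi\circ\gamma$ then has at least $T\rho Q\geq c_2BQ$ zeros, so it is zero. Counting linear conditions gives
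$$
\cH_\omega(\cG,\omega B)\leq T\,\cH_\omega(\gamma(Z),2c_0\omega B),
$$
and we conclude by Lemma \ref{HF}(i).
\end{proof}

\subsection{The proof}
We first treat the fixed points of a single Frobenius map.

\begin{prop}\label{geom}
There is a constant $C$ with the following property. Let $\phi$ be a Frobenius map of degree $Q$, let $h\in M$, and let $CQ^{-\delta}\leq\rho\leq1$. Let $Z$ be a set of at least $\rho Q$ fixed points $x$ of $\phi$ with $(x,h(x))\in\cX$. Then there are $z\in\cX_{\Kb}\cap\Gamma_0$ and a positive integer $m\leq C\rho^{-(d+1)}$ such that $z\equiv h$ at some place centred in $Z$, and $mz\equiv mh$ at every place centred at a fixed point of $\phi$.
\end{prop}
\begin{proof}
Only the values of $h$ at fixed points matter, so we may assume $\deg h\ll Q$ by Lemma \ref{reduce}. Shrinking $Z$ and dividing $\rho$ by the number of charts, we may assume $h(Z)\subset G^0$. Let $\lambda$ be a large constant, on which the implied constants will not depend. For $0\leq j\leq d+2$, put
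$$
B=\lceil\lambda/\rho\rceil,\qquad\omega_j=B^{1+j(d+1)},\qquad B_j=(2c_0)^jB,\qquad D_j=\omega_jB_j.
$$
If $C$ is large in terms of $\lambda$, then $\omega_jB\leq\omega_{d+2}B=B^{1/\delta}\leq Q$. Thus Lemma \ref{step} applies to each pair $(\omega_j,B)$.

\emph{Step 1: a chain of ideals.} Let $I_j$ be generated by the elements of $R_{\omega_j}(D_j)$ which vanish on $\cG$. Then $I_0\subset\dots\subset I_{d+2}$, and $I_0$ contains the ideal of $V$ because $\lambda$ is large.

The set $\gamma(Z)$ lies in $\{(x,x,g):(x,g)\in\cX\}$. The bigraded Hilbert polynomial of $\cX\cap(U\times G^0)$ has total degree at most $d+1$. It has degree at most $1$ in the first variable, since $U$ is a curve. Evaluating it at $(\omega_jB,B)$ gives $\cH_{\omega_j}(\gamma(Z),\omega_jB)\ll\omega_jB^{d+1}$. By Lemmas \ref{HF}(i) and \ref{step},
\begin{equation}\label{small}
\cH_{\omega_j}(I_j,D_j)=\cH_{\omega_j}(\cG,D_j)\ll\rho^{-1}\omega_jB^{d+2}\leq\lambda^{-1}\omega_jB^{d+3}.
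\end{equation}

Choose irreducible components $W_j$ of the zero sets of the $I_j$, starting from $j=d+2$, so that $\cG\subset W_{d+2}\subset\dots\subset W_0$. Extend $t(x)$ to a transcendence basis of $k(W_0)$ consisting of coordinates. Counting monomials in this basis gives $\cH_{\omega_0}(W_0,D_0)\gg\omega_0B^{\dim W_0}$. For large $\lambda$, the bound \eqref{small} therefore forces $\dim W_0\leq d+2$. The chain has $d+3$ members, all of positive dimension, so $W_j=W_{j+1}$ for some $j\leq d+1$. Call this variety $W$.

Put $T=\omega_{j+1}B=\omega_jB^{d+2}\leq Q$. A generator $\Phi$ of $I_j$ lies in $R_{\omega_{j+1}}(\omega_{j+1}B_j)$. Apply Lemma \ref{deriv} with the parameters $\omega_{j+1},B_j$. For $i<T$, the polynomial $\partial_i\Phi$ lies in $R_{\omega_{j+1}}(D_{j+1})$, and it vanishes on $\cG$ by \eqref{tangent}. Hence it belongs to $I_{j+1}$ and vanishes on $W$. This proves \eqref{contact} for $I_j$ and $W$. For large $\lambda$, we also have $T>c_1\cH_{\omega_j}(I_j,D_j)/B_j$ by \eqref{small}. Proposition \ref{zero} now gives
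$$
\overline W_{\Kb}=W_*+a,\qquad b:=ma\in M,\qquad m\leq T/D_j\leq B^{d+1}.
$$

\emph{Step 2: curves through the fixed points.} Let $\pi:U'\to U$ be the normalization of $U$ in $E(a)$. Multiplication by $m$ is finite, so $a$ is a morphism $U'\to G$. Since $\cG\subset W$, we have $(\phi\pi x',h(\pi x')-a(x'))\in W_*$ for all $x'\in U'$. It follows that
\begin{equation}\label{surface}
\bigl(\pi x'',\ \phi\pi x',\ h(\pi x')-a(x')+a(x'')\bigr)\in\overline W\qquad\text{for all }x',x''\in U'.
\end{equation}
For $x\in Z$, choose $\tilde x\in\pi^{-1}(x)$. The curve $\{\pi x''=\phi\pi x'\}\subset U'\times U'$ is finite and flat over $U$, and contains $(\tilde x,\tilde x)$. Take an irreducible component $Y'_x$ through that point, and let $Y_x$ be the closure of its image under \eqref{surface}. Then $Y_x$ is an irreducible curve in $\overline W$ through $\gamma(x)$, on which the first two coordinates agree. We may thus also view it as a curve in $U\times G$.

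\emph{Step 3: some $Y_x$ lies in $\cX$.} Suppose not. The set $Z$ is finite, since $t\neq t\circ\phi$, so $Y=V\cap\bigcup_{x\in Z}Y_x$ is a curve. A general linear combination of a fixed system of equations for $\cX$ vanishes on $\gamma(Z)$, but not identically on any component of $Y$. The function $t(x)-t(y)$ vanishes on $Y$, but not identically on $W$. Both have weight $\ll\omega_0$. Two applications of Lemma \ref{HF}(ii) give
$$
\cH_{\omega_0}(\gamma(Z),D_0)\ll B^{-1}\cH_{\omega_0}(Y,D_0)\ll B^{-2}\cH_{\omega_0}(W,D_0).
$$
As $I_0$ vanishes on $W$, we have $\cH_{\omega_0}(W,D_0)\leq\cH_{\omega_0}(\cG,D_0)$. Lemma \ref{step} then yields $1\ll(\rho B)^{-1}\leq\lambda^{-1}$, which is false for large $\lambda$.

\emph{Step 4: the point $z$.} Take $x\in Z$ with $Y_x\subset\cX$. View $k(Y'_x)$ as an extension of $E$ through $\pi x''$, and embed it in $\Kb$. The last coordinate of \eqref{surface} becomes a point $z\in\cX_{\Kb}$, which reduces to $h(x)$ at any place centred at $(\tilde x,\tilde x)$. Moreover,
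$$
mz=b+(mh-b)\circ\phi^{-1}\in G(O^{1/Q}).
$$
The right side has the same value as $mh$ at every fixed point of $\phi$. Finally, multiplication by $Q$ factors through the $Q$-power Frobenius of $G$. Hence $Qmz\in M$, and $z\in\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $P=f(h)$ with $h\in H_0$, and put $Q=q^n$. At least $\rho Q$ points of $U(k)$ lie above $\Omega$. At least $\rho Q/[L:K]$ of them share one Frobenius element, and so are fixed by the corresponding map $\phi$ of Subsection \ref{data}. The centre of every place $w'$ of degree $n$ with this Frobenius element is also fixed by $\phi$. Apply Proposition \ref{geom}, take the image of its point under $f$, and enlarge $C$.
\end{proof}

\begin{exm}\label{sharp}
Take $K=\F_q(t)$, $A=\Gm^{d+1}$, $H=\langle t\rangle^{d+1}$ and $S=\{0,\infty\}$. The coordinates of a point of $\Gamma$ have the form $\zeta t^\alpha$, with $\zeta\in k^*$ and $\alpha\in\mathbb Q$. For $c\in\{0,1\}$, let $X_c$ be given by $u_0+\dots+u_d=1-ct$. Distinct rational powers of $t$ are linearly independent over $k$, so every point of $X_c(\Kb)\cap\Gamma$ has a constant coordinate.

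Suppose that $P=(t^{e_0},\dots,t^{e_d})$ satisfies (b), and put $Q=q^n$. Then some function $x^{me_i}$ is constant on the elements of degree $n$. For large $n$ these make up more than half of $\F_Q^*$, so $Q-1$ divides $me_i$. Now let $\ell=q^j$ be large.
\begin{itemize}
\item[(i)] Take $c=0$, let $n$ be a large multiple of $j(d+1)$, and put $e_i=\ell^i(Q-1)/(\ell^{d+1}-1)$. Then $P(x)\in X_0$ exactly when the norm of $x$ to $\F_{\ell^{d+1}}$ has trace $1$ in $\F_\ell$. We may take $\rho=1/(2\ell)$, whereas $m\geq\ell^{d+1}-1$. So the exponent $d+1$ is optimal.
\item[(ii)] Take $c=1$, $Q=\ell^{d+2}$ and $e_i=\ell^{i+1}$. Then $P$ reduces into $X_1$ at $x$ exactly when $x$ has trace $1$ in $\F_\ell$. Most of these $Q/\ell$ elements have degree $n$, so we may take $\rho=\frac12Q^{-1/(d+2)}$. Here $m\geq\ell^{d+2}-1$, which is not $O(\rho^{-d-1})$. So Theorem \ref{main} fails for every $\delta>1/(d+2)$.
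\end{itemize}
\end{exm}

\section{The Local-Global Step}\label{local}
Let $\widehat H_0$ be the profinite completion of $H_0$. An element $h\in\widehat H_0$ has a value $h(x)\in G(k)$ at each $x\in U(k)$, and defines a point $f(h)\in A(O_v)$ for each $v\notin S$. We call such a place $v$ \emph{explained} for $h$ if $f(h)\equiv z\pmod w$ for some $z\in X(\Kb)\cap\Gamma$ and some $w$ above $v$.

We use the following theorem of Ghioca and Moosa \cite{GM}. If an irreducible closed subvariety of $G_{\Kb}$ meets a subgroup of finite rank in a Zariski dense set, then it is a translate of a subvariety defined over $k$. By rigidity, the composite isogeny $G\to A_0$ is defined over $k$. So under $(*)$, no translate of $\cX_{\Kb}$ contains a positive-dimensional closed subvariety defined over $k$. Hence $(*)$ implies that $X(\Kb)\cap\Gamma$ is finite.

The proof of the next lemma follows the pattern of \cite[Section 3]{St} and \cite[Proposition 3.1]{Cr}. The use of divisibility is taken from \cite{CV1}.

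\begin{lemma}\label{finite}
Assume $(*)$, and let $h\in\widehat H_0$. If every Chebotarev set contains an explained place, then there is $z_0\in\cX_{\Kb}$, integral outside $S$, such that $h\equiv z_0$ at every place of $\Kb$ outside $S$.
\end{lemma}
\begin{proof}
Let $\Xi\subset\cX_{\Kb}$ be the inverse image under $f$ of the set of $K$-conjugates of the points of $X(\Kb)\cap\Gamma$. It is finite, and its points are integral outside $S$. Let $v$ be explained. The places above $v$ are conjugate and $f$ is finite flat, so at \emph{every} $w$ above $v$ the element $h$ is congruent to a point of $\Xi$.

Choose a finite extension $K'/K$ such that $G$ is defined over its constant field $\F$, and the group $M'$ generated by $H_0$ and $\Xi$ lies in $G(K')$. Let $U'$ be the spectrum of the integral closure of $O_S$ in $K'$, a curve over $\F$. For $z\in\Xi$, regard $\psi_z=h-z\in\widehat{M'}$ as a function $U'(k)\to G(k)$. Suppose that no $\psi_z$ is identically zero. The constant ones then vanish nowhere.

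Let $\mathcal J$ be the semi-abelian Albanese variety of $U'_k$. Each $\psi_z$ is a pointwise limit of morphisms, so it induces a homomorphism $\mathcal J(k)\to G(k)$. Since $\mathcal J(k)$ is divisible, the values of a nonconstant $\psi_z$ generate an infinite group. Enlarging $\F$, we may assume that $\psi_z(U'(\F))$ generates a group of order greater than $|\Xi|$ for each nonconstant $\psi_z$.

Let $F$ be the Frobenius endomorphism of $G$ over $\F$, and let $K''=K'((F-1)^{-1}M')$. This is a finite abelian extension of $K'$, unramified over $U'$. The formula $\langle\sigma,(F-1)g\rangle=\sigma g-g$ defines a pairing $\Gal(K''/K')\times\widehat{M'}\to G(\F)$. If $x\in U'(k)$ has degree $e$ over $\F$, then
$$
\langle\Frob_x,\psi\rangle=(1+F+\dots+F^{e-1})\psi(x).
$$
So the kernel of $\langle\,\cdot\,,\psi_z\rangle$ has index greater than $|\Xi|$ for each nonconstant $\psi_z$. Choose $\sigma$ outside all these kernels. At a point $x$ with $\Frob_x=\sigma$, no $\psi_z$ vanishes.

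Extend $\sigma$ to an automorphism $\tilde\sigma$ of the normal closure of $K''/K$. Its class, taken on the maximal separable subextension, defines a Chebotarev set. Above each $v\notin S$ in this set lies a place $w$ with Frobenius element $\tilde\sigma$. As $\tilde\sigma$ fixes $K'$, the centre $x$ of $w$ on $U'$ satisfies $\Frob_x=\sigma$. Hence no such $v$ is explained, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lg}(ii)]
The right side of \eqref{sieve} lies in $X(\Kb)\cap\Gamma$, so it is finite. By compactness, an element of the left side comes from some $h\in\widehat H_0$. For each $n$, some $P\in H$ has the same reductions as $f(h)$ at all places of degree $n$ outside $S$. By Theorem \ref{main}(a), for large $n$, fewer than $Cq^{(1-\delta)n}/n$ places of degree $n$ in $\Omega$ are unexplained. So every Chebotarev set contains an explained place, and Lemma \ref{finite} provides a point $z_0$. Put $z=f(z_0)$.

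Since $f(h)$ is a limit of $K$-points, every $K$-conjugate of $z$ is also congruent to $f(h)$ everywhere outside $S$, and therefore equals $z$. Thus $z\in X(K^{\mathrm{perf}})$.

Put $H'=H+\mathbb Zz$. By \cite[Proposition 2]{Sun}, every subgroup of finite index in $H'$ is open for the topology induced by $\prod_uA(O_u)$, where $u$ runs over the places of $K(z)$ outside $S$. So $\widehat{H'}$ injects into this product. The image of $f(h)-z$ lies in the product of the kernels of reduction, which is a pro-$p$ group. Hence $f(h)=z$ in $H'\otimes\mathbb Z_l$ for every prime $l\neq p$. It follows that $H'/H$ is a finite $p$-group, which proves \eqref{sieve}.

If $A(\Kb)$ has no point of order $p$, then neither has $G(k)$, nor any $A(\F_v)$ with $v\notin S$. Multiplication by $p$ is then bijective on both $\prod A(\F_v)$ and $\widetilde H$, and the reverse inclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lg}(i)]
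Write an element of the left side of \eqref{maineq} as $\lim f(h_i)$, with $h_i\in H_0$. Passing to a subsequence, assume that $h_i\to h$ in $\widehat H_0$. Modulo $\ep^T$, the homomorphism $h'\mapsto h'(x_\ep)-h'(x)$ on $H_0$ is killed by a power of $p$. So arcs are defined for $h$, and modulo $\ep^T$ they are the arcs of $h_i$ for large $i$. Consider the closed subset
$$
Y=\bigl\{(x,g):\bigl(x_\ep,\,g+h(x_\ep)-h(x)\bigr)\in\cX(k[[\ep]])\bigr\}
$$
of $\cX$. For $x$ above $v\notin S$, we have $(x,h(x))\in Y$ if and only if $f(h)\in X(K_v)$. Following an arc first by $\ep$ and then by $\ep'$ amounts to following it by $\ep+\ep'$. Hence the arc through a point of $Y$ stays in $Y$.

Let $Y'$ be a component of $Y$ which dominates $U$, and choose a chart which meets it. Apply Proposition \ref{zero} to the ideal of $\{(x,y,g)\in V:(x,g)\in Y\}$ and the component given by $Y'$. Here we take $\omega=1$, use the arcs of $h_i$, and choose $B$, then $T$, then $i$ sufficiently large. We find that $Y'_{\Kb}$ is the translate, by a point of $\Gamma_0$, of a closed set defined over $k$. By $(*)$ it is finite, and so it lies in $\Gamma_0$. Thus all but finitely many $v\in\Omega$ are explained.

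By Lemma \ref{finite}, all the points $(x,h(x))$, $x\in U(k)$, lie on one irreducible curve, the closure of $z_0$. Infinitely many of them lie in $Y$, so they all do. Hence $f(h_i)$ converges to a point of $X(K_v)$ at every $v$ which is in $\Omega$ or outside $S$. This set of places is cofinite, so Sun's theorem shows that the limit lies in $X(K)\cap H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
The points of $H_0$ are defined over a finite extension of $K$. So there is a fixed $e$ such that their reductions above places of degree $n$ all lie in $G(\F_{q^{en}})$. Hence the image of $H$ in $\prod_{\deg v=n,\,v\notin S}A(\F_v)$ is killed by $|G(\F_{q^{en}})|$, and has at most $q^{cn}$ elements, where $c=c(A,H)$. By Theorem \ref{main}(a), each of them reduces into $X$ without being explained at a proportion $O(q^{-\delta n})$ of the places. The proportion of bad $s$-tuples is therefore $O(q^{(c-s\delta)n})$. Since $d\leq\dim A$, we can choose $s>c/\delta$ independently of $X$.
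\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Condition $(*)$ is verified for such curves in the proof of \cite[Corollary 1]{Sun}. Every point of $A(K^{\mathrm{perf}})$ has a $p$-power multiple in $A(K)$, and a supersingular Jacobian has no point of order $p$. Now apply Theorem \ref{lg}(ii).
\end{proof}

\begin{exm}\label{insep}
Let $K=\F_q(t)$, $A=\Gm$, $H=\langle t\rangle$ and $X=\{u^p=t\}$. Then $X(K_v)$ is empty for every $v$. On the other hand, $p$ is invertible on $\widetilde H$, so the reduction of $t^{1/p}$ belongs to the left side of \eqref{sieve}.
\end{exm}

\section{The proofs of key intermediate results}\label{pfkey}
\subsection{A multiplicity bound}
The following lemma is a weighted relative of the interpolation bounds of Chardin and Philippon \cite{CP}. We prove it with the Bezoutian of Scheja and Storch \cite{SS}.

\begin{lemma}\label{bez}
Let $J\subset R$ be generated by elements of $R_\omega(D)$, and let $\mathfrak p$ be a minimal prime of $J$. Let $\xi$ be a set of variables forming a transcendence basis of the residue field of $\mathfrak p$ over $k$. Then $(R/J)_{\mathfrak p}$ is spanned over $k(\xi)$ by the image of $R_\omega(ND)$.
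\end{lemma}
\begin{proof}
Put $k'=k(\xi)$, and let $\zeta_1,\dots,\zeta_e$ be the remaining variables. Then $\mathfrak p$ generates a maximal ideal of $k'[\zeta]$. Since $k$ is infinite, we can choose $k$-linear combinations $F_1,\dots,F_e$ of the given generators such that this ideal is minimal over $(F_1,\dots,F_e)$. The local algebra $\mathcal A=(k'[\zeta]/(F_1,\dots,F_e))_{\mathfrak p}$ is finite over $k'$, is generated by the $\zeta_j$, and surjects onto $(R/J)_{\mathfrak p}$.

Using divided differences, write $F_i(\zeta)-F_i(\zeta')=\sum_ja_{ij}(\zeta,\zeta')(\zeta_j-\zeta'_j)$, and put $\Delta=\det(a_{ij})$. It has weight at most $ND$ in $\zeta$. By Cramer's rule, $(\zeta_j-\zeta'_j)\Delta=0$ in $\mathcal A\otimes_{k'}\mathcal A$. Hence the elements $(1\otimes\mu)\Delta$, where $\mu$ runs over the $k'$-linear forms on $\mathcal A$, form an ideal of $\mathcal A$. This ideal lies in the span of $R_\omega(ND)$, so it suffices to show that it is the unit ideal.

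If it is not, then $\Delta(\alpha,\zeta')=0$ in $\mathcal A\otimes\overline{k'}$ for a geometric point $\alpha$ of $\Spec\mathcal A$. But $F_i(\zeta')=\sum_ja_{ij}(\alpha,\zeta')(\zeta'_j-\alpha_j)$. The determinant of such a matrix generates the socle of the Artinian complete intersection at $\alpha$ \cite[Corollary 2.3.10]{BH}, and so it is nonzero.
\end{proof}

\subsection{The proof of Proposition \ref{zero}}\label{pfzero}
We study the translations which carry one fibre of $W$ into the others.

\emph{Step 1: the ideal of these translations.} Choose a general point $(x_0,y_0,g_0)\in W$. As $x$ and $y$ are nonconstant on $W$, we can arrange the following.
\begin{itemize}
\item The fibre $W_{x_0}$ has pure dimension $\dim W-1$, and it has as many irreducible components as $\overline W_{\Kb}$.
\item No component of $W_{x_0}$ lies in a component of the zero set of $I$ other than $W$.
\item $t(y)-t(y_0)$ is not a zero divisor modulo $I$.
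\end{itemize}
For the last condition, note that each associated prime of $I$ excludes at most one value of $t(y_0)$. Put $W_*=\overline{W_{x_0}}-g_0$.

Let $J$ be generated by $I$, the linear equations $y=y_0$, and the polynomials
\begin{equation}\label{transl}
\nu(g_1,g_0,g)^B\,\Phi(x,y_1,g_1-g_0+g),\qquad\Phi\in I\cap R_\omega(D),\quad(y_1,g_1)\in W_{x_0}.
\end{equation}
Then $J$ is generated in weight $\ll D$, and Lemma \ref{HF}(ii) gives
\begin{equation}\label{HJ}
\cH_\omega(J,D)\ll\cH_\omega(I,D)/B.
\end{equation}
We view the zero set of $J$ as a subset of $U\times G^0$. It contains $(x_0,g_0)$.

We claim that an irreducible closed set $\cT\subset U\times G^0$ through $(x_0,g_0)$ lies in the zero set of $J$ if and only if
\begin{equation}\label{carry}
W_*+g\subset\overline W_x\qquad\text{for all }(x,g)\in\cT.
\end{equation}
Let $W'$ be a component of $W_{x_0}$. The condition $\nu(g_1,g_0,g)\neq0$ defines a dense open subset of $\cT\times W'$, which contains $\{(x_0,g_0)\}\times W'$. On this subset, $(x,y_1,g_1-g_0+g)$ defines a map to $V$ whose image is irreducible and contains $\{x_0\}\times W'$. If $J$ vanishes on $\cT$, the image lies in the zero set of $I$, and hence in $W$ by the choice of $x_0$. This gives \eqref{carry}. Conversely, assume \eqref{carry}. Then the polynomials \eqref{transl} vanish on the open subset, and so on all of $\cT\times W'$. Also $I$ vanishes on $\cT$, because $(y_0,0)\in W_*$. This proves the claim.

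From now on, $\cT$ is an irreducible component of the zero set of $J$ through $(x_0,g_0)$. Translations commute with taking arcs. So \eqref{contact} shows that the polynomials \eqref{transl} vanish to order $T$ along the arcs, at the points of the open subsets above. The coefficients of the powers of $\ep$ are regular functions on $\cT\times W'$, so the same holds everywhere. The other generators of $J$ are covered by \eqref{contact} and by the constancy of $y$ along arcs. Hence
\begin{equation}\label{contactJ}
\ord\Psi(\bp_\ep)\geq T\qquad\text{for all }\Psi\in J,\ \bp\in\cT.
\end{equation}

\emph{Step 2: two inequalities.} Let $\mathfrak p$ be the ideal of $\cT$, and let $l$ be the length of $(R/J)_{\mathfrak p}$. Let $\xi$ be any transcendence basis of $k(\cT)$ consisting of variables. By Lemma \ref{bez}, the algebra $(R/J)_{\mathfrak p}$ has a $k(\xi)$-basis consisting of $l\,[k(\cT):k(\xi)]$ monomials of weight $\ll D$. If $t(x)\in\xi$, their products with $t(x)^i$, $0\leq i<D$, are linearly independent over $k$ modulo $J$. For a suitable $c_1$, Lemma \ref{HF}(i) and \eqref{HJ} therefore give
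\begin{equation}\label{two}
l\,[k(\cT):k(\xi)]<T,\qquad\text{and}\qquad D\,[k(\cT):k(\xi)]<T\ \text{ if }t(x)\in\xi.
\end{equation}
If $\tau\in\mathfrak p$, then $\Psi\tau^l\in J$ for some $\Psi\notin\mathfrak p$. By \eqref{contactJ} and \eqref{two}, a general point $\bp\in\cT$ satisfies
\begin{equation}\label{key}
\ord\tau(\bp_\ep)\geq T/l>[k(\cT):k(\xi)].
\end{equation}
The function $t(x)-t(x_0)$ has order at most $1$ on every arc, so it does not lie in $\mathfrak p$. Thus $\cT$ dominates $U$.

\emph{Step 3: a translation of small degree.} Take $\xi$ containing $t(x)$. The other members of $\xi$ define a dominant map from the generic fibre $\cT_E$ to an affine space over $E$. By \eqref{two}, it is generically finite of degree less than $T/D$. The fibre over a general $E$-point therefore contains a point $a_0\in\cT_{\Kb}$ with $m:=[E(a_0):E]\leq T/D$.

For any $a'\in\cT_{\Kb}$, we have $W_*+a'\subset\overline W_{\Kb}$ by \eqref{carry}. The two sides have the same pure dimension and the same number of components, so they are equal. Let $\Theta\subset G$ be the reduced stabilizer of $W_*$, and let $\Theta^0$ be its identity component. Both are defined over $k$, and $\cT_{\Kb}\subset a_0+\Theta(\Kb)$. By the claim in Step 1 and the maximality of $\cT$, the closure of $\cT$ in $U\times G$ is stable under $\Theta^0$.

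Let $b_0\in G(E)$ be the trace of $a_0$, that is, the sum of its conjugates multiplied by the inseparable degree of $E(a_0)/E$. The conjugates lie in $\cT_{\Kb}$, so $b_0-ma_0\in\Theta(\Kb)$. After changing $b_0$ by an element of $\Theta(k)$, we have
$$
b_0-ma_0\in\Theta^0(\Kb).
$$

\emph{Step 4: integrality.} Let $\Lambda\subset\mathbb Z^r$ be the group of characters of $G$ which are trivial on $\Theta^0$. It is a saturated sublattice. We show that $\chi(b_0)\in O^*$ for all $\chi\in\Lambda$.

Suppose not. The nonzero vectors of minimal support span $\Lambda\otimes\mathbb Q$. So we can find a primitive $\chi\in\Lambda$, of minimal support $\mathcal S\subset\{1,\dots,r\}$, with $\chi(b_0)\notin O^*$.

The function $\beta=\chi(g)\in k(\cT)$ takes finitely many values on $\cT_{\Kb}$. It is therefore algebraic over $E$ and conjugate to $\chi(a_0)$, so $\beta^m=\chi(b_0)$. Put $e=[E(\beta):E]$. The conjugates of $\beta$ differ from it by roots of unity, which lie in $k$. Taking the norm shows that $\theta:=\beta^e$ lies in $E$. It has a zero or a pole on $U$, and
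$$
[E(\beta):k(\beta)]=\frac{[E(\beta):E]\,[E:k(\theta)]}{[k(\beta):k(\theta)]}=\deg\theta.
$$

By the minimality of $\mathcal S$, the image of $\Theta^0$ in $\Gm^{\mathcal S}$ is the kernel of $\chi$. As $\beta$ is nonconstant, $\cT$ dominates $\Gm^{\mathcal S}$. So we may take $\xi$ to contain all $u_j$ with $j\in\mathcal S$. Since $\chi$ is primitive, $k(\xi)$ is purely transcendental over $k(\beta)$, and hence linearly disjoint from $E(\beta)$ over $k(\beta)$. Thus
\begin{equation}\label{lower}
[k(\cT):k(\xi)]\geq\deg\theta.
\end{equation}

On the other hand, let $\tau\in\mathfrak p$ be obtained from $\chi(g)^e-\theta(x)$ by clearing the denominator of $\theta$. Put $\eta=\chi(h)^e/\theta\in E$. At a general point $\bp\in\cT$, the series $\tau(\bp_\ep)$ is a unit times $\eta(x_\ep)-\eta(x)$. Since $\chi(h)\in O^*$, the function $\eta$ has a zero or a pole on $U$ of order between $1$ and $\deg\theta$. Hence $\eta=\eta_1^{p^i}$, with $\eta_1\in E$, $d\eta_1\neq0$ and $p^i\leq\deg\theta$. For general $\bp$ we get $\ord\tau(\bp_\ep)=p^i\leq\deg\theta$. This contradicts \eqref{key} and \eqref{lower}.

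\emph{Step 5: conclusion.} Let $\Theta_1$ be the projection of $\Theta^0$ to $\Gm^r$. It is the subtorus cut out by $\Lambda$. The quotient $\Theta^0/(\Theta^0\cap\Gm^r)$ is an abelian variety, so it maps trivially to the affine group $\Gm^r/(\Theta^0\cap\Gm^r)$. Hence $\Theta_1\subset\Theta^0$.

Choose a decomposition of tori $\Gm^r=\Theta_1\times\Theta_2$, and let $b$ be obtained from $b_0$ by deleting its $\Theta_1$-component. The $\Theta_2$-component is regular on $U$ by Step 4, and the abelian component is regular by properness. So $b\in M$, and $b-ma_0\in\Theta^0(\Kb)$. This group is divisible, so there is $a\in a_0+\Theta^0(\Kb)$ with $ma=b$. Then $W_*+a=W_*+a_0=\overline W_{\Kb}$, as required.\qed

\begin{thebibliography}{CFK+00}

\bibitem[AV92]{AV} D. Abramovich and J. F. Voloch, \emph{Toward a proof of the Mordell--Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices (1992), no.~5, 103--115.

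\bibitem[Bom74]{Bom} E. Bombieri, \emph{Counting points on curves over finite fields (d'apr\`es S. A. Stepanov)}, S\'eminaire Bourbaki, Exp.~430, Lecture Notes in Math. 383, Springer, 1974.

\bibitem[BH98]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CFK+00]{CFK} R. Canetti, J. Friedlander, S. Konyagin, M. Larsen, D. Lieman and I. Shparlinski, \emph{On the statistical properties of Diffie--Hellman distributions}, Israel J. Math. 120 (2000), 23--46.

\bibitem[CP99]{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999), 471--481.

\bibitem[CZ13]{CZ} P. Corvaja and U. Zannier, \emph{Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. 15 (2013), 1927--1942.

\bibitem[Cre25]{Cr} B. Creutz, \emph{Adelic Mordell--Lang and the Brauer--Manin obstruction}, arXiv:2510.25931.

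\bibitem[CV22]{CV1} B. Creutz and J. F. Voloch, \emph{The Brauer--Manin obstruction for constant curves over global function fields}, Ann. Inst. Fourier 72 (2022), 43--58.

\bibitem[CV26]{CV2} B. Creutz and J. F. Voloch, \emph{The Brauer--Manin obstruction for nonisotrivial curves over global function fields}, with an appendix by D. R\"ossler, Algebra Number Theory 20 (2026), no.~1.

\bibitem[GM06]{GM} D. Ghioca and R. Moosa, \emph{Division points on subvarieties of isotrivial semiabelian varieties}, Int. Math. Res. Not. (2006), Art. ID 65437.

\bibitem[Kel16]{Kel} Z. Kelley, \emph{Roots of sparse polynomials over a finite field}, LMS J. Comput. Math. 19 (2016), 196--204.

\bibitem[NW15]{NW} Z. Nie and A. Y. Wang, \emph{Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry}, J. Combin. Theory Ser. A 134 (2015), 196--220.

\bibitem[Phi86]{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986), 355--383.

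\bibitem[PV10]{PV} B. Poonen and J. F. Voloch, \emph{The Brauer--Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. (2) 171 (2010), 511--532.

\bibitem[SS75]{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.

\bibitem[Sto07]{St} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007), 349--391.

\bibitem[Sun13]{Sun} C.-L. Sun, \emph{Product of local points of subvarieties of almost isotrivial semi-abelian varieties over a global function field}, Int. Math. Res. Not. (2013), no.~19, 4477--4498. Numbering as in arXiv:1005.4998.

\end{thebibliography}

\end{document}
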